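# The finiteness length of asymptotically rigid handlebody groups with finitely many kinds of pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domingo-Zubiaga determined the finiteness properties of asymptotically rigid handlebody groups built from a single piece of genus one. We determine them for every finite collection of pieces, of any genera, glued in any pattern. The answer is an explicit formula in terms of one non-negative integer matrix. The formula also holds for surfaces, and for all subgroups containing the kernel of a natural index homomorphism. One consequence is that every finiteness length occurs on a single handlebody with a Cantor set of ends.

## 1. Introduction

### 1.1. Known results

Domingo-Zubiaga [DZ] starts from a handlebody $O$ with $r$ spots and repeatedly attaches one genus-one piece $Y$ with $d$ outgoing spots. He proves that the resulting group $\mathcal H_{d,r}(O,Y)$ is of type $F_\infty$ if $d\ge2$, and of type $F_{r-1}$ but not $FP_r$ if $d=1$. To my knowledge these are the best results for handlebodies. The sequel [DZ2] studies presentations of the same groups.

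For surfaces, the following is known.

- Aramayona, Bux, Flechsig, Petrosyan and Wu [ABFPW] proved type $F_\infty$ for $d\ge2$ and a piece of genus $0$ or $1$.
- Aramayona, Bux, Kim and Leininger [ABKL] settled the case $d=1$. See [ADL] for $d=1$ with a piece of higher genus.
- Torgerson and West [TW] computed the BNSR invariants for $d=1$, following Zaremsky [Za].

Hill, Kwak, Udall and West [HKUW] proved analogues for graphs and doubled handlebodies. All these results use one kind of piece, so the end space is finite or a Cantor set. The planar groups of [GLU] are a related family, which we do not consider.

We allow finitely many kinds of pieces. The gluing pattern is then a finite directed graph, as for Matui's topological full groups [Ma], and we make no irreducibility assumption on it.

### 1.2. The groups

All manifolds are oriented, and all homeomorphisms preserve orientation. Fix a finite non-empty set $C$ of *spot colours* and a finite, possibly empty, set of *puncture colours*.

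A *block* is a compact handlebody $M$ of genus $\ge0$ with finitely many disjoint coloured *holes* in $\partial M$. A hole is either a *spot* (a parametrised closed disc) or a *puncture* (a marked point). Let $\Sigma(M)$ be $\partial M$ minus the punctures and the interiors of the spots. An *isomorphism* of blocks is a homeomorphism respecting holes, colours and parametrisations. Isotopies of a block fix the holes pointwise. The *type* $t(M)$ is the integer vector listing the genus and the number of holes of each colour.

A *system* consists of a block $O$, the *core*, and a block $Y_c$, a *piece*, for each $c\in C$. Each piece has one additional *incoming spot*, which is parametrised with the opposite orientation and is not counted in its type.

To *expand* a block at a spot of colour $c$ is to glue on a copy of $Y_c$ along its incoming spot. An *expansion* of $M$ is the result of finitely many such steps, and $\widehat M$ is the union of all expansions. So $\widehat M$ is $M$ with a copy of the *branch* $T_c=\widehat{Y_c}$ glued to each spot of colour $c$. Put $T=\widehat O$, and call the expansions of $O$ *suited*.

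An isomorphism $\phi:M\to M'$ extends to $\widehat\phi:\widehat M\to\widehat{M'}$ by the identity of $T_c$ on each branch. A homeomorphism $\widehat M\to\widehat{M'}$ is *asymptotically rigid* if it equals $\widehat\phi$ for an isomorphism $\phi$ between expansions of $M$ and $M'$. Let $G$ be the group of isotopy classes of asymptotically rigid self-homeomorphisms of $T$.

This is the *handlebody setting*. In the *surface setting* a block is a compact connected surface with marked points, its spots are its parametrised boundary circles, and the definitions are otherwise the same. We treat both settings at once, picturing each boundary circle as capped by a disc when convenient.

Expanding at a spot of colour $c$ changes the type by
$$v_c=t(Y_c)-\mathbf e_c ,$$
where $\mathbf e_c$ is the unit vector of the colour $c$. Let $V$ be the matrix with columns $v_c$, $c\in C$. We always assume that the system is *reduced*: every colour of $C$ occurs on some suited block, and every $v_c$ is non-negative and non-zero.

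This assumption loses nothing. Unused colours can be deleted. If $Y_c$ has no outgoing spot of colour $c$, glue a copy of $Y_c$ to every $c$-spot of the core and of the other pieces, and delete $c$. This changes neither $T$ nor $G$, because an isomorphism of suited blocks extends over the pieces glued to their $c$-spots. After finitely many such steps all $v_c\ge0$. If $v_c=0$, then $T_c$ is a half-infinite cylinder, and we replace the $c$-spots by punctures of a new colour. If no spot colour survives, then $G$ is the mapping class group of a block, which is of type $F_\infty$ by (F2) below.

### 1.3. Results

Call $c\in C$ a *ray colour* if the row of $V$ indexed by $c$ is zero. All suited blocks then have the same number $w(c)\ge1$ of spots of colour $c$. For the other colours put $w(c)=\infty$. For $S\subseteq C$ put $w(S)=\sum_{c\in S}w(c)$.

For a suited block $M$, let $p(M)\in\mathbb Z^C$ count its pieces by colour. If $\phi:M_1\to M_2$ is an isomorphism of suited blocks, put $\operatorname{ind}(\widehat\phi)=p(M_2)-p(M_1)$. This defines a homomorphism $\operatorname{ind}:G\to\ker V\le\mathbb Z^C$; see §2.2. For a subgroup $A\le\ker V$ put
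$$G_A=\operatorname{ind}^{-1}(A),\qquad m(A)=\min\{\,w(\operatorname{supp}\lambda):\ 0\ne\lambda\in\mathbb R_{\ge0}^C,\ \lambda\perp A\,\}.$$
Thus $m(A)\in\{1,2,\dots,\infty\}$.

**Theorem A.** *For every reduced system, in either setting, every subgroup $A\le\ker V$ and every $n\ge1$,*
$$G_A\text{ is of type }F_n\iff G_A\text{ is of type }FP_n\iff n<m(A).$$
*In particular, $G$ is of type $F_n$ if and only if the real row space of $V$ contains no non-zero vector $\lambda\ge0$ with $w(\operatorname{supp}\lambda)\le n$.*

The two main theorems of [DZ] are the case of one colour and genus one. The following corollaries hold in both settings unless stated otherwise.

**Corollary B.** *For $d\ge2$, the group $\mathcal H_{d,r}(O,Y)$ is of type $F_\infty$ for a piece $Y$ of any genus. For $d=1$ and $Y$ of any positive genus, it is of type $F_{r-1}$ but not $FP_r$.*

**Corollary C.** *Let $\mathcal T$ be the manifold underlying $\mathcal H_{2,1}(O,Y)$, with $Y$ of genus one. For every $r\ge1$ there is a system with $T\cong\mathcal T$ whose group is of type $F_{r-1}$ but not $FP_r$. There is also a system whose group is of type $F_\infty$ and for which $T$ has exactly $r$ isolated ends, all accumulated by genus.*

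So the finiteness length is determined neither by the end space nor by the manifold.

**Corollary D.** *If the end space of $T$ is countable, then $G$ is not of type $FP_\infty$. For all $k,r\ge1$ there is a system with end space $\omega^k\cdot r+1$, all ends accumulated by genus, whose group is of type $F_{r-1}$ but not $FP_r$. In the surface setting this group is dense in the mapping class group of $T$.*

For $r\ge2$, the last statement gives examples of the kind asked for in [HKUW, §1]: dense subgroups with finiteness properties, for surfaces with more complicated end spaces.

**Corollary E.** *Let $Y$ have positive genus, and let $H\le\mathcal H_{1,r}(O,Y)$ contain the compactly supported subgroup. Let $A\le\mathbb Z^r$ be the group of translation vectors of the end-fixing elements of $H$. Then $H$ is of type $F_n$, equivalently $FP_n$, if and only if no non-zero $\lambda\in\mathbb R^r_{\ge0}$ with at most $n$ non-zero entries is orthogonal to $A$.*

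For surfaces, Corollary E is essentially contained in [TW].

### 1.4. Method

We use a Stein–Farley cube complex, as in [GLU, ABFPW, DZ]. Two steps differ from those papers.

First, Proposition 3.3 gives the connectivity of the complexes of embedded pieces, for all shapes of piece, by one induction.

Second, the number of pieces is no longer a suitable Morse function. We use a squared Euclidean norm instead, an idea familiar from Bieri–Renz [BR], on a contractible complex all of whose blocks are large.

## 2. Preliminaries

### 2.1. Quoted results

A simple closed curve in $\Sigma(M)$ is *admissible* if it bounds a disc in $M$. In the surface setting every simple closed curve is admissible. To cut a handlebody along an admissible curve means to cut it along such a disc.

**(F1) Elementary topology** ([FM, Chapters 1–3], [He, §§2–3]).

- Blocks of the same type are isomorphic.
- Isomorphisms of blocks are isotopic if their restrictions to $\Sigma$ are.
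- Disjoint admissible curves bound disjoint discs, uniquely up to isotopy, and cutting along them yields handlebodies. A curve in a cut block is admissible there if and only if it is admissible in the original block.
- Distinct isotopy classes of essential curves that are pairwise disjoint have simultaneously disjoint representatives, unique up to isotopy.
- Arcs, or non-peripheral curves, in an essential connected subsurface are isotopic there if they are isotopic in the whole surface.

**(F2)** *The group $\operatorname{Mod}(M)$ of isotopy classes of automorphisms of a block is of type $F_\infty$.*

Without holes this is classical for surfaces, and due to McCullough [Mc] for handlebodies. In general, pass to the finite-index subgroup fixing each hole, and forget the holes one at a time by the capping and Birman sequences ([FM, Proposition 3.19, Theorem 4.6], [He, §3]). Each kernel is trivial, infinite cyclic, or the fundamental group of a surface of finite type.

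**(F3)** Let $\operatorname{Cut}(M)$ be the complex whose simplices are the isotopy classes of systems of disjoint admissible curves with connected complement in $\Sigma(M)$. *If $M$ has genus $g$, then $\operatorname{Cut}(M)$ is $(g-2)$-connected.* See [Ha, Theorem 1.1] for surfaces and [HW, Proposition 8.4] for handlebodies.

**(F4)** Let $b$ be a spot with a base point on its boundary, and let $\Lambda$ be a set of other holes, regarded as marked points. A *tether* is an arc in $\Sigma(M)$ from the base point to a hole in $\Lambda$. Let $\operatorname{Te}(M,b,\Lambda)$ be the complex of isotopy classes of systems of tethers that end at distinct holes and meet only at the base point. *It is $(|\Lambda|-2)$-connected* [HW, Proposition 7.2].

**(F5) Brown's criteria** [Br, §§1–3]. Let a group $\Gamma$ act cellularly on a complex $Z$, with cell stabilisers of type $F_\infty$.

- If $Z$ is $(n-1)$-connected and the action is cocompact, then $\Gamma$ is of type $F_n$.
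- Suppose $Z$ is contractible and is an increasing union of invariant cocompact subcomplexes $Z_j$. If $\Gamma$ is of type $FP_n$, then for each $j$ the map $\widetilde H_{n-1}(Z_j)\to\widetilde H_{n-1}(Z_{j'})$ is zero for some $j'\ge j$.

As usual, $(-1)$-connected means non-empty, and $k$-connectivity is no condition for $k\le-2$.

### 2.2. Deep blocks and the index

A coordinate of the type is *abundant* if the corresponding row of $V$ is non-zero. A block is *$N$-deep* if all its abundant coordinates are at least $N$. Since $V\ge0$, expansions of $N$-deep blocks are $N$-deep.

There are $N$-deep suited blocks for every $N$: take a suited block on which all spot colours occur, and expand each colour $N$ times.

Fix $\kappa\ge1$ bounding the genus and the number of holes of every piece. The equation $t(Y_c)=v_c+\mathbf e_c$ gives the following.

> **(★)** If some piece has positive genus, then genus is abundant. Every hole of $Y_c$ has an abundant colour, except for exactly one spot of colour $c$ when $c$ is a ray colour.

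Since $v_c\ne0$, we have $\chi(\Sigma(Y_c))<0$. Call a block $M$ *large* if
$$-\chi(\Sigma(M))>2\max_c\bigl(-\chi(\Sigma(Y_c))\bigr).$$
In particular $-\chi(\Sigma(M))\ge3$. All sufficiently deep blocks are large.

**Lemma 2.1.** *Let $M_1,M_2$ be expansions of a large block $M$. Let $\phi:M_1\to M_2$ be an isomorphism such that $\widehat\phi$ is isotopic to the identity of $\widehat M$. Then $M_1=M_2$, and $\phi$ is trivial in $\operatorname{Mod}(M_1)$.*

*Proof.* The gluing curves cut $\Sigma(\widehat M)$ into surfaces of negative Euler characteristic. They are therefore essential, non-peripheral and pairwise non-isotopic. Hence $M_1=M_2$, and $\phi$ fixes every hole.

By (F1), $\phi$ fixes every isotopy class of curves in $\Sigma(M_1)$. As $-\chi\ge3$, the Alexander method shows that the restriction of $\phi$ to $\Sigma(M_1)$ is a product of boundary twists [FM, §§2.3, 3.4]. A non-trivial such product moves some curve of $\Sigma(\widehat M)$. So the product is trivial, and (F1) finishes the proof. ∎

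For an expansion $M_1$ of $M$, let $p(M_1,M)\in\mathbb Z^C$ count the added pieces. If $f:\widehat M\to\widehat{M'}$ is induced by an isomorphism $M_1\to M_1'$ of expansions, put
$$\operatorname{ind}_{M,M'}(f)=p(M_1',M')-p(M_1,M).$$

Expanding $M_1$ and $M_1'$ compatibly does not change this vector. So it is well defined and additive under composition. By Lemma 2.1 it depends only on the isotopy class of $f$. Since $t(M_1)=t(M_1')$, we have
$$t(M)=t(M')+V\operatorname{ind}_{M,M'}(f).\tag{1}$$
For $M=M'=O$ we obtain the homomorphism $G\to\ker V$ of §1.3.

### 2.3. Parts

In this subsection and in §3, blocks may also have *blank* spots. Their colour occurs in no piece, and they are not counted in the type.

A *part of $M$ with label $c$* is an embedding $\eta:Y_c\to M$, taken up to isotopy of $M$, with two properties:

- the image is one side of a separating admissible curve, whose disc is the image of the incoming spot;
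- $\eta$ matches the holes of $Y_c$ with the holes of $M$ on that side, respecting colours and parametrisations.

Parts are *disjoint* if they have disjoint representatives. For $S\subseteq C$, let $L_S(M)$ be the simplicial complex whose simplices are the sets of pairwise disjoint parts with labels in $S$.

If $M$ is large, Euler characteristic shows that the boundary curve of a part is essential and non-peripheral, and that it determines the image. It also shows that disjoint parts have non-isotopic boundary curves.

**Lemma 2.2.** *Let $M$ be large.*

1. *Two embeddings $\eta,\eta'$ with the same label and image define the same part if and only if $\eta^{-1}\eta'$ is isotopic to the identity by an isotopy that fixes the holes and preserves the incoming spot setwise.*
2. *A set of pairwise disjoint parts has a system of disjoint representatives, unique up to isotopy of $M$.*

*Proof.* (1) Suppose $\eta'=\psi\eta$ with $\psi$ isotopic to the identity. The homomorphism given by cutting along the boundary curve is well defined [FM, §3.6]. So $\psi$ restricts to the trivial class on the surface of the part, when the boundary curve is allowed to rotate. By (F1) the same holds on the part itself.

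Conversely, an isotopy as in the statement extends to an isotopy of $M$ supported in an arbitrarily small neighbourhood of the image.

(2) By (F1) the images can be made simultaneously disjoint, uniquely up to isotopy. Once the images of two systems agree, the isotopies from (1) can be chosen with disjoint supports. ∎

We use three ways of making a smaller block $M\setminus\tau$, in which all new spots are blank:

- remove a system $\tau$ of disjoint parts;
- cut along a simplex $\tau$ of $\operatorname{Cut}(M)$;
- for a simplex $\tau$ of $\operatorname{Te}(M,b,\Lambda)$ with $b$ blank, enlarge $b$ to a disc neighbourhood of the union of $b$, the tethers and their target holes. We say that these holes are *absorbed*.

In each case $\Sigma(M\setminus\tau)\subseteq\Sigma(M)$. Suppose both blocks are large. By (F1) and Lemma 2.2, $L_S(M\setminus\tau)$ is then the subcomplex of $L_S(M)$ of simplices that can be realised disjointly from $\tau$.

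Likewise, let $\sigma$ be a system of parts. The simplices of $\operatorname{Cut}(M)$ that can be realised disjointly from $\sigma$ form $\operatorname{Cut}(M\setminus\sigma)$. Those of $\operatorname{Te}(M,b,\Lambda)$ form the tether complex of $M\setminus\sigma$ with the remaining targets.

## 3. Connectivity of the complex of parts

Let $J$ be a finite-dimensional simplicial complex whose vertex set is partitioned into two sets, spanning full subcomplexes $K$ and $E$. For simplices $\tau\in E$ and $\sigma\in K$, put
$$K_\tau=K\cap\operatorname{lk}_J\tau,\qquad E_\sigma=E\cap\operatorname{lk}_J\sigma.$$
Let $J_p$ be the union of $K$ and the joins $\tau*K_\tau$ with $\dim\tau\le p$. Thus $J_{-1}=K$.

The first lemma is the usual link argument; compare [HV, §2.1].

**Lemma 3.1.** *If $K_\tau$ is $(q-\dim\tau-1)$-connected for all $\tau\in E$ with $\dim\tau>p$, then the pair $(J,J_p)$ is $q$-connected.*

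*Proof.* One obtains $J_j$ from $J_{j-1}$ by attaching the contractible complexes $\tau*K_\tau$, for $\dim\tau=j$, along $\partial\tau*K_\tau$. The latter is the $j$-fold suspension of $K_\tau$, so it is $(q-1)$-connected when $j>p$. ∎

Call a map *$k$-null* if its restriction to the $k$-skeleton is homotopic to a constant. The next lemma is in the spirit of central stability [Pu].

**Lemma 3.2.** *Let $k\ge0$. Suppose that*

- *$E$ is $k$-connected;*
- *$E_\sigma$ is $(k-1)$-connected whenever $\dim\sigma\le k$;*
- *$K_\tau$ is $(k-1)$-connected whenever $\dim\tau\le k+1$.*

*Then a map $\varphi:K\to Z$ is $k$-null if its restriction to $K_v$ is $k$-null for every vertex $v$ of $E$.*

*Proof.* By Lemma 3.1 with $K$ and $E$ exchanged, $(J,E)$ is $k$-connected. Hence $J$ is $k$-connected. By Lemma 3.1 again, $(J,J_0)$ is $(k+1)$-connected. Hence $J_0$ is $k$-connected, and so is its $(k+1)$-skeleton
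$$K^{(k+1)}\cup\bigcup_v v*K_v^{(k)}.$$
By hypothesis, the restriction of $\varphi$ to $K^{(k+1)}$ extends over this skeleton. So the restriction to $K^{(k)}$ factors through a $k$-connected complex, and is null-homotopic. ∎

**Proposition 3.3.** *For each $k\ge-1$ there is $N_k$ with the following property. If $S\subseteq C$, and $M$ is an $N_k$-deep block with at least $k+2$ spots whose colours lie in $S$, then $L_S(M)$ is $k$-connected.*

*Proof.* We take each $N_k$ so large that $N_k$-deep blocks are large.

Let $k=-1$, and take $N_{-1}\ge\kappa$. If $M$ has a spot of colour $c\in S$, then $t(M)\ge t(Y_c)$ by (★). So $M$ has a part with label $c$.

Now let $k\ge0$, and assume the statement for $k-1$. Every block below is obtained from $M$ by a number of operations bounded in terms of $k$ and $\kappa$. Each operation lowers the coordinates of the type by at most $\kappa$. We can therefore choose $N_k$ so that all these blocks are $\max(N_{k-1},k+2)$-deep.

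Choose a spot $b$ of $M$ of colour $c\in S$. Let $M_0$ be $M$ with $b$ made blank. Then $L_S(M_0)$ is the full subcomplex of $L_S(M)$ on the parts not containing $b$.

**Step 1. The pair $(L_S(M),L_S(M_0))$ is $k$-connected.**

The parts containing $b$ are pairwise non-adjacent. The link of such a part $\eta$ is $L_S(M\setminus\eta)$. The block $M\setminus\eta$ has at least $k+1$ spots with colours in $S$. This follows from depth if $S$ contains an abundant colour, and from (★) otherwise. So the link is $(k-1)$-connected by induction, and Lemma 3.1 applies.

It remains to show that the inclusion $L_S(M_0)\to L_S(M)$ is $k$-null.

**Step 2. A sequence of moves.**

Let $g$ be the genus of $Y_c$. Starting from $M_0$ with base spot $b$, perform the following moves, omitting (i)–(iii) if $g=0$. After each absorption, the enlarged spot becomes the base spot.

(i) Cut along a non-separating admissible curve, $g+2k+2$ times. The $i$-th cut creates two blank spots $D_i^+$ and $D_i^-$.

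(ii) Absorb one of the remaining spots $D_i^+$ along a tether, $g+k+1$ times.

(iii) Absorb one of the remaining spots $D_i^-$ whose partner $D_i^+$ has been absorbed, $g$ times.

(iv) Set aside one outgoing spot of $Y_c$ of colour $c$. For each other hole of $Y_c$, absorb a hole of the same colour.

Let $M'$ be a block reached before the last move. The choices for the next move are the vertices of a complex $E$. It is either $\operatorname{Cut}(M')$, or the tether complex of $M'$ whose targets are all the permitted holes.

Put $K=L_S(M')$. Form $J$ from $K$ and $E$ by joining two simplices whenever they can be realised disjointly. We check the hypotheses of Lemma 3.2, using §2.3.

The complex $E$, and each $E_\sigma$ with $\dim\sigma\le k$, is $k$-connected:

- In (i), genus is abundant by (★), so this follows from depth and (F3).
- In (ii) and (iii), there are always at least $k+2$ targets. They are blank, so no part contains them. Apply (F4).
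- In (iv), the target colour is abundant by (★), so this follows from depth and (F4).

For $\dim\tau\le k+1$, we have $K_\tau=L_S(M'\setminus\tau)$. The block $M'\setminus\tau$ has at least $k+1$ spots with colours in $S$. If $S$ contains an abundant colour, this follows from depth. Otherwise it holds because no move absorbs a spot of a ray colour. So $K_\tau$ is $(k-1)$-connected by induction.

By Lemma 3.2, the inclusion $L_S(M')\to L_S(M)$ is $k$-null provided this holds for every block obtained from $M'$ by the next move. By backward induction on the number of moves, it suffices to treat a block $M''$ obtained after all the moves.

**Step 3. The final block.**

Let $M_1$ be the block obtained after (i), or $M_0$ if $g=0$. The base spot of $M''$ is a disc in the capped surface of $M_1$. It contains $b$ and all the absorbed holes.

Inside this disc, choose a smaller disc containing precisely the following holes: the spot $b$, the $g$ pairs $D_i^\pm$ completed in (iii), and the holes absorbed in (iv). Its boundary curve is admissible.

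After regluing the cuts, this curve cuts off from $M$ a block of genus $g$ with the same holes as $Y_c$. By (F1) that block is the image of a part $\eta$ with label $c$. It is disjoint from every part of $M''$. So $L_S(M'')$ lies in the star of $\eta$ in $L_S(M)$, and its inclusion is null-homotopic.

Thus $L_S(M_0)\to L_S(M)$ is $k$-null. With Step 1, this shows that $L_S(M)$ is $k$-connected. ∎

## 4. The cube complex

Fix $N$ such that $N$-deep blocks are large. Consider triples $(M,f,F)$, where

- $M$ is an $N$-deep block without blank spots;
- $f:\widehat M\to T$ is an isotopy class of asymptotically rigid homeomorphisms;
- $F$ is a set of spots of $M$.

For each isomorphism $\phi:M'\to M$, identify $(M,f,F)$ with $(M',f\widehat\phi,\phi^{-1}F)$. Write $M^F$ for the expansion of $M$ at all spots in $F$.

The class $[M,f,F]$ is a cube of dimension $|F|$. Its faces are the classes $[M^{F_1},f,F_2]$ with $F_1,F_2\subseteq F$ disjoint. We write vertices as $[M,f]$, and call $[M,f]$ the *bottom* and $[M^F,f]$ the *top* of the cube.

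By Lemma 2.1, distinct expansions $M_1$ of $M$ give distinct vertices $[M_1,f]$. So the cubes are embedded, and they form a cube complex $X$. The group $G$ acts on $X$ by composition with $f$.

Define
$$h[M,f]=\operatorname{ind}_{M,O}(f)\in\mathbb Z^C.$$
Expanding at a spot of colour $c$ adds $\mathbf e_c$ to $h$. For $u\in G$ we have $h(ux)=h(x)+\operatorname{ind}(u)$. By (1),
$$t(M)=t(O)+V\,h[M,f].\tag{2}$$
In particular, $M$ has exactly $w(c)$ spots of each ray colour $c$.

**Lemma 4.1.** *Two vertices lie in the same $G_A$-orbit if and only if their values of $h$ agree modulo $A$. Each vertex is the bottom of finitely many cubes. Cube stabilisers in $G_A$ are of type $F_\infty$.*

*Proof.* Suppose $h[M',f']-h[M,f]\in A$. By (2) and (F1) there is an isomorphism $\phi:M\to M'$. Then $f'\widehat\phi f^{-1}$ lies in $G_A$ and carries $[M,f]$ to $[M',f']$. The converse and the second assertion are clear.

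By Lemma 2.1, the stabiliser of $[M,f]$ in $G$ is a copy of $\operatorname{Mod}(M)$. It lies in $\ker(\operatorname{ind})\le G_A$. A cube stabiliser has finite index in the stabiliser of its bottom vertex. Apply (F2). ∎

Let $\mathcal L(M)$ be the flag complex whose vertices are the spots and the parts of $M$, with adjacency given by disjointness.

**Lemma 4.2.** *The link of $x=[M,f]$ is a subcomplex of $\mathcal L(M)$. A simplex belongs to it if and only if removing its parts from $M$, and colouring each new spot by the corresponding label, leaves an $N$-deep block. Along the edge given by a spot of colour $c$, the function $h$ changes by $\mathbf e_c$. Along the edge given by a part with label $c$, it changes by $-\mathbf e_c$.*

*Proof.* A cube with corner $x$ is given by a triple $(M',f',F')$, a subset $F_1\subseteq F'$, and an isomorphism $\phi:(M')^{F_1}\to M$ with $f'=f\widehat\phi$. By Lemma 2.1, $\phi$ is unique up to isotopy. The restrictions of $\phi$ to the added pieces, together with the spots $\phi(F'\setminus F_1)$, form a simplex of $\mathcal L(M)$.

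Conversely, given a simplex, realise its parts disjointly and let $M'$ be their complement. The embeddings colour and parametrise the new spots. If $M'$ is $N$-deep, we obtain a cube with corner $x$. By Lemma 2.2(2), this cube does not depend on the representatives. The two constructions are mutually inverse and respect faces. ∎

We use Morse theory in the following form. Well-order the vertices of a subcomplex of $X$. The *descending link* $\operatorname{lk}^{\downarrow}x$ consists of the simplices of the link of $x$ in this subcomplex whose cubes have all their other vertices before $x$. A cube is the cone, from any corner, on the union of the faces missing that corner. So adding $x$ to the subcomplex spanned by the earlier vertices attaches, up to homotopy, a cone on $\operatorname{lk}^{\downarrow}x$. The order need not be equivariant, nor come from a function that is affine on cubes.

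**Lemma 4.3.** *$X$ is contractible.*

*Proof.* Write $[M,f]\le[M_1,f]$ when $M_1$ is an expansion of $M$. Any two vertices $[M,f]$ and $[M',f']$ have a common upper bound, since $f^{-1}f'$ is asymptotically rigid.

Let $Z$ be a finite subcomplex, and let $x$ be an upper bound for its vertices. Let $Z'\supseteq Z$ be spanned by the finitely many vertices that lie below $x$ and above some vertex of $Z$. Order them by decreasing $\sum_c h_c$, so that $x$ comes first.

Let $y=[M,f]$ be another vertex of $Z'$. Then $x=[M_1,f]$ for a unique expansion $M_1\ne M$. The descending cubes at $y$ are the cubes $[M,f,F]$ with $M^F\subseteq M_1$. So the descending link is a non-empty simplex. Hence $Z'$ is contractible, and therefore so is $X$. ∎

## 5. The positive half of Theorem A

Fix $A\le\ker V$, put $m=m(A)$, and fix an integer $n$ with $0\le n<m$. Construct $X$ with
$$N=N_{n-1}+(n+1)(\kappa+1).$$

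Replacing the core by a suited block changes none of $T$, $G$, $\operatorname{ind}$, $V$ and $w$. We may therefore assume that $O$ is so deep that
$$\text{every block of type }\ge t(O)-(n+1)V\mathbf 1\text{ is }(N+(n+1)\kappa)\text{-deep},\tag{3}$$
where $\mathbf 1=(1,\dots,1)\in\mathbb Z^C$.

Let $W=A^\perp\subseteq\mathbb R^C$, and let $\operatorname{pr}:\mathbb R^C\to W$ be the orthogonal projection. For a vertex $x$ put
$$z(x)=\operatorname{pr}h(x),\qquad \mu(x)=|z(x)|^2.$$
Let $X_\rho$ be the subcomplex spanned by the vertices with $\mu<\rho$.

The map $\mathbb Z^C/A\to W$ has finite kernel, and its image is a lattice. By Lemma 4.1, each $X_\rho$ is $G_A$-invariant and cocompact. Moreover, the vertices of $X$ can be well-ordered so that $\mu$ is non-decreasing. Fix such an order.

Since $V$ vanishes on the span of $A$, equation (2) becomes
$$t(M)=t(O)+Vz(x)\qquad\text{for }x=[M,f].\tag{4}$$
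Consider an edge from a vertex $y$ along which $h$ changes by $\pm\mathbf e_c$. Each coordinate of $z$ changes by at most $1$, and $\mu$ changes by
$$\pm2z_c(y)+|\operatorname{pr}\mathbf e_c|^2,\qquad\text{where }|\operatorname{pr}\mathbf e_c|\le1.\tag{5}$$

**Lemma 5.1.** *There is $R$ such that, if $z\in W$ satisfies $|z|^2\ge R$ and $z_c\ge-(n+1)$ for all $c$, then $w(\{c:z_c>n+1\})\ge m$.*

*Proof.* Otherwise there is a sequence of counterexamples with $|z|\to\infty$ for which $S=\{c:z_c>n+1\}$ is constant. A limit point of $z/|z|$ is a non-negative unit vector in $W$ supported in $S$. Since $w(S)<m$, this contradicts the definition of $m$. ∎

**Proposition 5.2.** *If $\mu(x)\ge R$, then $\operatorname{lk}^{\downarrow}x$ is $(n-1)$-connected.*

*Proof.* Write $x=[M,f]$, $z=z(x)$ and $J=\operatorname{lk}^{\downarrow}x\subseteq\mathcal L(M)$. We call certain vertices of $\mathcal L(M)$ *steep*, according to two cases.

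- **Case 1:** some $z_c<-(n+1)$. Fix such a $c$. The steep vertices are the spots of colour $c$.
- **Case 2:** all $z_c\ge-(n+1)$. Put $S=\{c:z_c>n+1\}$. The steep vertices are the parts with labels in $S$.

In Case 2, Lemma 5.1 gives $w(S)\ge n+1$. Also $M$ is $(N+(n+1)\kappa)$-deep, by (3), (4) and $V\ge0$.

*Claim. Let $\tau$ be a simplex of $J$, or empty. Let $\sigma$ be a set of steep vertices such that $\sigma\cup\tau$ is a simplex of $\mathcal L(M)$ with at most $n+1$ vertices. Then $\sigma\cup\tau\in J$.*

First, $\sigma\cup\tau$ defines a cube of $X$, by Lemma 4.2. In Case 1 this is because it has the same parts as $\tau$. In Case 2 it follows from the depth of $M$.

Every vertex of this cube is reached from a vertex of the cube of $\tau$ by steps parallel to steep edges. Each such step starts within $n$ edges of $x$. At its starting point the relevant coordinate of $z$ is less than $-1$ in Case 1, and greater than $1$ in Case 2. By (5), the step strictly decreases $\mu$. Since $\mu\le\mu(x)$ on the vertices of the cube of $\tau$, the claim follows.

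Let $K$ and $E$ be the full subcomplexes of $J$ on the steep and the non-steep vertices. Let $\tau$ be empty or a simplex of $E$ of dimension at most $n$. Let $K'_\tau$ be the full subcomplex on the steep vertices of the link of $\tau$ in $\mathcal L(M)$. We show that $K'_\tau$ is $(n-1)$-connected.

In Case 1, $K'_\tau$ is the full simplex on the $c$-spots lying in no part of $\tau$. We only need one such spot. If $c$ is abundant, it exists by depth. If $c$ is a ray colour, then by (★) only parts with label $c$ contain $c$-spots. By (5) the edges given by these parts increase $\mu$, so they do not occur in $\tau$.

In Case 2, $K'_\tau=L_S(M')$, where $M'$ is obtained by removing the parts of $\tau$ and making the spots of $\tau$ blank. The block $M'$ is $(N_{n-1}+n+1)$-deep. By Proposition 3.3, it suffices to find $n+1$ spots of $M'$ with colours in $S$.

If $S$ contains an abundant colour, these spots exist by depth. Suppose instead that $S$ consists of ray colours. Then $\tau$ contains no spot with colour in $S$, because the corresponding edge increases $\mu$. It contains no part with label in $S$, because such parts are steep. By (★), all $w(S)\ge n+1$ spots with colours in $S$ survive in $M'$.

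By the claim, $K_\tau$ and $K'_\tau$ have the same $(n-\dim\tau-1)$-skeleton. So $K_\tau$ is $(n-\dim\tau-2)$-connected. For empty $\tau$, of dimension $-1$, this says that $K$ is $(n-1)$-connected. By Lemma 3.1, the pair $(J,K)$ is $(n-1)$-connected. Hence so is $J$. ∎

By Morse theory, the pairs
$$(X_{\rho'},X_\rho)\ \text{ and }\ (X,X_\rho)\quad\text{are $n$-connected for }R\le\rho\le\rho'.\tag{6}$$
Since $X$ is contractible, $X_R$ is $(n-1)$-connected. By Lemma 4.1 and (F5), $G_A$ is of type $F_n$.

## 6. The negative half of Theorem A

Suppose $m<\infty$, and keep the notation of §5 with $n=m-1$. We show that $G_A$ is not of type $FP_m$.

By (6), the map $\widetilde H_{m-1}(X_\rho)\to\widetilde H_{m-1}(X_{\rho'})$ is onto for $R\le\rho\le\rho'$. By (F5), it therefore suffices to find arbitrarily large $\rho$ with $\widetilde H_{m-1}(X_\rho)\ne0$.

Choose a non-zero $\lambda\ge0$ in $W$ whose support $S$ has $w(S)=m$. We may take $\lambda$ integral, because the non-negative vectors of $W$ supported in $S$ form a rational polyhedral cone, and $m$ is minimal. All colours in $S$ are ray colours. So every vertex block has exactly $m$ spots with colours in $S$.

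Let $j>m$ be a large integer. Let $M$ be a suited block with $p(M)=j\lambda$, in which at least two pieces have been added along each of the $m$ rays. Put
$$x=[M,\mathrm{id}],\qquad \rho=\mu(x)=j^2|\lambda|^2,\qquad \beta(y)=\langle\lambda,h(y)\rangle=\langle\lambda,z(y)\rangle.$$
By Cauchy–Schwarz,
$$\beta(y)<\beta(x)\quad\text{for all vertices }y\text{ of }X_\rho.\tag{7}$$

**A cycle.** Let $s_1,\dots,s_m$ be the spots of $M$ with colours in $S$. Let $\eta_i^+$ be the part given by the last piece on the $i$-th ray, and let $\gamma_i$ be its boundary curve.

Regard the union of the last two pieces on this ray as a ball with handles and holes. An admissible curve can cut off any chosen collection of these handles and holes. Since the columns of $V$ are non-zero, the last piece has a handle or a hole other than $s_i$. Exchange it for its counterpart in the previous piece.

This gives a second part $\eta_i^-$, with the same label, containing $s_i$ and lying in the last two pieces. The two parts differ either in their holes or in the image of their first homology in the capped surface. So the boundary curve of $\eta_i^-$ is not isotopic to $\gamma_i$.

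Parts on different rays are disjoint. Hence the $\eta_i^\pm$ span an octahedral $(m-1)$-sphere in $\mathcal L(M)$. Removing at most one part from each ray leaves a block with the type of a suited block, and such a block is $N$-deep. So the sphere lies in the link of $x$.

The corresponding $2^m$ cubes, coherently oriented, form an $m$-chain $\Delta$. Its boundary is supported on faces that miss $x$.

Any vertex $y\ne x$ of these cubes has $h(y)=j\lambda-a$, where $a\ge0$ is supported in $S$ and $1\le\sum_c a_c\le m$. Hence
$$\mu(y)\le\rho-2j\langle\lambda,a\rangle+|a|^2\le\rho-(2j-m)\sum_c a_c<\rho.$$
So $\partial\Delta$ is a reduced $(m-1)$-cycle in $X_\rho$.

**A cocycle.** Call an $m$-cube $[M',f,F]$ *special* if

- all spots in $F$ have colours in $S$;
- $f$ carries their boundary curves to $\gamma_1,\dots,\gamma_m$, up to isotopy;
- its top vertex has $\beta=\beta(x)$.

Orient a special cube by directing its edges upwards and ordering its directions as the $\gamma_i$ are ordered. Let $\theta$ be the cellular $m$-cochain that equals $1$ on special cubes and $0$ on all other cubes.

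We check that $\theta$ is a cocycle. Suppose an $(m+1)$-cube $[M',f,F']$ has a special face, omitting the direction $s\in F'$. Then $F'\setminus\{s\}$ consists of all $m$ spots of $M'$ with colours in $S$. So $s$ is uniquely determined, and its colour is not in $S$. Expanding at $s$ therefore changes neither $\beta$ nor the $m$ curves. Thus the cube has exactly two special faces, they are opposite, and their contributions cancel.

By (7), $\theta$ vanishes on $X_\rho$. Exactly one cube of $\Delta$ is special, namely the one given by $\eta_1^+,\dots,\eta_m^+$. So $\theta(\Delta)=\pm1$.

Suppose $\partial\Delta=\partial\Delta'$ for a chain $\Delta'$ in $X_\rho$. Then $\Delta-\Delta'$ is an $m$-cycle in the contractible complex $X$ on which the cocycle $\theta$ is non-zero. This is impossible. Hence $\widetilde H_{m-1}(X_\rho)\ne0$, and $\rho\to\infty$ as $j\to\infty$.

So $G_A$ is not of type $FP_m$. Since $F_n$ implies $FP_n$, the equivalences in Theorem A follow. For its last sentence take $A=\ker V$. Then $G_A=G$, and $A^\perp$ is the row space of $V$. ∎

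## 7. Proofs of the corollaries

**Corollary B.** There is one colour $c$, and $V$ is the column $(g,d-1)^{\mathsf T}\ne0$, where $g$ is the genus of $Y$. So $m=w(c)$. This equals $\infty$ if $d\ge2$, and $r$ if $d=1$. ∎

**Corollary C.** Take $C=\{a,b\}$. Let $Y_b$ have genus one and spots $b,b$. Let $Y_a$ have genus $g$ and spots $a,b$. As core take a suited block of $\mathcal T$ with $r$ spots, all coloured $a$.

Then $w(a)=r$ and $w(b)=\infty$. The non-zero rows of $V$ are $(g,1)$ and $(1,1)$. For $g=2$ the row space contains $(1,0)$, so $m=r$.

For $g=1$, forgetting colours gives $T=\mathcal T$. The manifold for $g=2$ is obtained from this one by adding one handle to each side branch $T_b$ of the $a$-rays. Adding a handle does not change $T_b$ up to homeomorphism relative to its incoming spot: slide the handles one step along an infinite chain of pieces. Doing this in all side branches gives $T\cong\mathcal T$ for $g=2$ as well.

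For the second assertion take $C=\{a,b,b'\}$ and the following pieces.

| Piece | Genus | Outgoing spots |
|---|---|---|
| $Y_a$ | $1$ | $a$ |
| $Y_b$ | $1$ | $b,b,b'$ |
| $Y_{b'}$ | $2$ | $b,b',b'$ |

Let the core have $r$ spots of colour $a$ and one of colour $b$. The end space is a Cantor set together with $r$ isolated points. The only ray colour is $a$. The row space is spanned by $(1,1,2)$ and $(0,1,1)$, so it does not contain $(1,0,0)$. Hence $m=\infty$. ∎

**Corollary D.** Draw an arrow $c\to c'$ when the $c'$-coordinate of $v_c$ is positive. If a directed cycle passes through $c$, then $T_c$ contains two disjoint copies of itself, and the end space is uncountable. So there are no cycles.

If there are no arrows, all colours are ray colours, and any non-zero row of $V$ shows that $m<\infty$. Otherwise some colour receives arrows only from colours that receive none, and receives at least one. Its row is non-zero, non-negative and supported on ray colours. Again $m<\infty$.

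For the examples, take colours $c_0,\dots,c_k$. Let $Y_{c_0}$ have genus one and one spot $c_0$. For $i\ge1$, let $Y_{c_i}$ have genus zero and spots $c_i,c_{i-1}$. Let the core have $r$ spots, all of colour $c_k$.

The branch $T_{c_i}$ has a unique end of maximal Cantor–Bendixson rank, and this rank is $i$. So the end space of $T$ is $\omega^k\cdot r+1$. The only ray colour is $c_k$, and the row of $c_{k-1}$ is the unit vector of $c_k$. Hence $m=r$.

For density, let $\psi$ be a homeomorphism of the surface $T$, and let $M$ be suited. It suffices to find an asymptotically rigid map that agrees with $\psi$ on $M$.

Choose a suited block $M'$ containing $\psi(M)$ in its interior. The image under $\psi$ of a branch $T_{c_i}$ attached to $M$ has the form $\widehat U$, where $U$ is its intersection with $M'$. By Cantor–Bendixson rank, $U$ has exactly one spot of colour $c_i$ and none of colour $c_l$ with $l>i$.

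The columns $v_{c_0},\dots,v_{c_i}$ are the unit vectors of the genus and of $c_0,\dots,c_{i-1}$. So $t(U)-t(Y_{c_i})$ is an integer combination of them. Expand $U$ and $Y_{c_i}$ until each has spots of all the colours $c_0,\dots,c_i$. The difference of their types is still such a combination, so further expansions make the types equal.

By (F1) these expansions are isomorphic, by a map agreeing with $\psi$ on the incoming spot. Doing this for every branch gives the required extension of $\psi|_M$. ∎

**Corollary E.** Give the $r$ rays distinct colours. Then $G$ is the finite-index subgroup of $\mathcal H_{1,r}(O,Y)$ fixing the ends, and $w(c)=1$ for every colour. The index is the translation vector, and its kernel is the compactly supported subgroup. So $H\cap G=G_A$, which has finite index in $H$. Apply Theorem A. ∎

## References

[ABFPW] J. Aramayona, K.-U. Bux, J. Flechsig, N. Petrosyan, X. Wu, *Asymptotic mapping class groups of Cantor manifolds and their finiteness properties*, with an appendix by O. Randal-Williams, Rev. Mat. Iberoam. 40 (2024), 2003–2072.

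[ABKL] J. Aramayona, K.-U. Bux, H. Kim, C. J. Leininger, *Surface Houghton groups*, Math. Ann. 389 (2024), 4301–4318.

[ADL] J. Aramayona, G. Domat, C. J. Leininger, *Isomorphisms and commensurability of surface Houghton groups*, arXiv:2312.15330.

[BR] R. Bieri, B. Renz, *Valuations on free resolutions and higher geometric invariants of groups*, Comment. Math. Helv. 63 (1988), 464–497.

[Br] K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987), 45–75.

[DZ] S. Domingo-Zubiaga, *Finiteness properties of asymptotically rigid handlebody groups*, arXiv:2504.05787.

[DZ2] S. Domingo-Zubiaga, *An explicit presentation for asymptotically rigid mapping class groups*, arXiv:2603.25586.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[GLU] A. Genevois, A. Lonjou, C. Urech, *Asymptotically rigid mapping class groups, I*, Geom. Topol. 26 (2022), 1385–1434.

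[Ha] J. Harer, *Stability of the homology of the mapping class groups of orientable surfaces*, Ann. of Math. 121 (1985), 215–249.

[He] S. Hensel, *A primer on handlebody groups*, Handbook of Group Actions V, International Press, 2020, 143–177.

[HKUW] T. Hill, S. Kwak, B. Udall, J. West, *Asymptotically rigid mapping class groups of infinite graphs*, arXiv:2508.21264.

[HV] A. Hatcher, K. Vogtmann, *Tethers and homology stability for surfaces*, Algebr. Geom. Topol. 17 (2017), 1871–1916.

[HW] A. Hatcher, N. Wahl, *Stabilization for mapping class groups of 3-manifolds*, Duke Math. J. 155 (2010), 205–269.

[Ma] H. Matui, *Topological full groups of one-sided shifts of finite type*, J. Reine Angew. Math. 705 (2015), 35–84.

[Mc] D. McCullough, *Virtually geometrically finite mapping class groups of 3-manifolds*, J. Differential Geom. 33 (1991), 1–65.

[Pu] A. Putman, *Stability in the homology of congruence subgroups*, Invent. Math. 202 (2015), 987–1027.

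[TW] N. Torgerson, J. West, *BNSR-invariants of surface Houghton groups*, arXiv:2403.04941.

[Za] M. C. B. Zaremsky, *The BNSR-invariants of the Houghton groups, concluded*, arXiv:1808.00634.
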